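\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\Ds}{\mathbb D^{*}}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\dimM}{\overline{\dim}_{M}}

\title[Welding of curves of finite variation]
{Conformal welding of curves of finite length and of finite $p$-variation}
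\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which circle homeomorphisms are conformal weldings of rectifiable curves. An arbitrary orientation-preserving homeomorphism $h$ is such a welding if and only if $\bar h$ has positive uniform distance from the span of $\zeta^n$, $n\ge0$, and $\bar h^m$, $m\ge2$. An equivalent condition is that $h$ and $h^{-1}$ be absolutely continuous and that an explicit series of nonnegative terms converge. Both criteria give the exact length of the curve. With a different norm, the first criterion characterizes the weldings of curves of finite $p$-variation for every $p<2$, and the curve is unique within this class. The criterion fails for every $p\ge2$. As an application, we express the upper Minkowski dimension of any quasicircle in terms of its welding.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

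Write $\D$ for the unit disk, $\T$ for its boundary, and $\Ds=\widehat\C\setminus\overline\D$. Given a Jordan curve $\Gamma\subset\C$, choose conformal maps $g$ of $\D$ onto its interior and $f$ of $\Ds$ onto its exterior, with $f(z)=cz+O(1)$ at infinity. Then $|c|=\capa\Gamma$ is the logarithmic capacity. The two maps have homeomorphic extensions to $\T$, and
\begin{equation}\label{eq:welding}
 h=f^{-1}\circ g\big|_{\T}
\end{equation}
is a \emph{conformal welding} of $\Gamma$. Recognizing weldings among all circle homeomorphisms is a long-standing problem; see \cite{BishopAnnals,BishopHard}. For a particular class of curves, the model answer is the theorem that the weldings of quasicircles are the quasisymmetric homeomorphisms \cite{BA,Pfluger}.

We consider the problem for rectifiable curves. By the theorem of F. and M. Riesz, it is necessary that $h$ and $h^{-1}$ be absolutely continuous. Oikawa \cite{Oikawa} showed that such a homeomorphism need not be a welding at all (see also \cite{BishopRect}). Even a bi-Lipschitz homeomorphism may produce a nonrectifiable curve, by examples of Semmes \cite{Semmes} and Bishop \cite{BishopDim}. On the positive side, David \cite{David} proved that $h$ is the welding of a chord-arc curve when $\log h'$ has small BMO norm. To our knowledge, the literature contains no condition that is both necessary and sufficient.

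Recent work deals with smaller classes. Answering a question of Jerison and Kenig \cite{JK}, Liu \cite{Liu} proved that a strongly quasisymmetric $h$ is the welding of a chord-arc curve exactly when the analytic projection of $u\mapsto u\circ h$ is invertible on BMOA. Liu and Shen \cite{LiuShen} recognize chord-arc curves among locally rectifiable ones by comparing three BMO spaces. For Weil--Petersson curves, operators built from the welding are used to compute the Loewner energy in \cite{FVW,MW}. In all these results the curve is known to exist from the start. Weldings of rectifiable curves need not be quasisymmetric, so for us existence is part of the problem.

Throughout, $h$ is an orientation-preserving homeomorphism of $\T$, with no regularity assumed. We use the system of functions
\begin{equation}\label{eq:system}
 \ldots,\ \bar h^3,\ \bar h^2,\ \bar h,\ 1,\ \zeta,\ \zeta^2,\ \zeta^3,\ \ldots,
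\end{equation}
where the bar denotes complex conjugation. When $h$ is the identity, this is the trigonometric system. For $N\ge0$ put
\[
 \Lc_N=\operatorname{span}\bigl(\{\zeta^n:n\ge0\}\cup\{\bar h^m:m>N\}\bigr).
\]
Browder and Wermer \cite{BW} showed that $\Lc_0$ is always dense in $C(\T)$. A system is \emph{minimal} if none of its members lies in the closed span of the others. Our first result says that minimality of \eqref{eq:system} is rectifiability.

\begin{theorem}[Main characterization]\label{thm:main}
The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h$ is a conformal welding of a rectifiable Jordan curve $\Gamma$;
\item $\delta_1(h):=\inf\{\|u\|_\infty:u\in\bar h+\Lc_1\}>0$;
\item the system \eqref{eq:system} is minimal in $C(\T)$.
\end{enumerate}
In that case
\begin{equation}\label{eq:length}
 \boxed{\quad \length\Gamma=\frac{2\pi\capa\Gamma}{\delta_1(h)}.\quad}
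\end{equation}
\end{theorem}

The method also reaches nonrectifiable curves. A \emph{partition} $\Pc$ is a list $\zeta_0,\ldots,\zeta_n=\zeta_0$ of points going once around $\T$ in the positive direction. Its arcs are $I_j=[\zeta_j,\zeta_{j+1})$, and we allow $n=1$, with $I_0=\T$. For $1\le p<\infty$ and $\gamma:\T\to\C$ set
\[
 \Var_p\gamma=\sup_{\Pc}\Bigl(\sum_j|\gamma(\zeta_{j+1})-\gamma(\zeta_j)|^p\Bigr)^{1/p}.
\]
For a Jordan curve, $\Var_p\Gamma$ is computed in any homeomorphic parametrization; thus $\Var_1\Gamma=\length\Gamma$.

Let $1/p+1/q=1$. A step function $\sum_jc_j\chi_{I_j}$ is a \emph{$q$-atom} if $\|(c_j)\|_{\ell^q}\le1$. For a step function $s$, let $N_q(s)$ be the infimum of $\sum|\lambda_k|$ over all finite decompositions $s=\sum\lambda_ka_k$ into $q$-atoms. For any $u:\T\to\C$ put
\[
 u_{\Pc}=\sum_ju(\zeta_j)\chi_{I_j},
 \qquad
 \|u\|_{[q]}=\sup_{\Pc}N_q(u_{\Pc}),
\]
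and define
\[
 \delta_p(h)=\inf\{\|u\|_{[q]}:u\in\bar h+\Lc_1\}.
\]
Since $\|\cdot\|_{[\infty]}$ is the supremum norm, this agrees with the earlier definition when $p=1$.

\begin{theorem}[Finite $p$-variation]\label{thm:p}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $1\le p<2$. Then $h$ is a conformal welding of a Jordan curve $\Gamma$ of finite $p$-variation if and only if $\delta_p(h)>0$. In that case
\[
 \Var_p\Gamma=\frac{2\pi\capa\Gamma}{\delta_p(h)}.
\]
\item Up to maps $w\mapsto aw+b$, at most one curve with welding $h$ has finite $p$-variation for some $p<2$.
\item For every $2\le p<\infty$ there is an $h$ with $\delta_p(h)>0$ that is not a welding of any curve of finite $p$-variation.
\end{enumerate}
\end{theorem}

Part (b) involves no removability assumption. A uniqueness theorem for a different class, designed for SLE curves, is proved in \cite{MMQ}. Without a restriction on the class, one welding can belong to curves of different Hausdorff dimensions \cite{Rodriguez}.

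The critical exponent can be found without atoms. Put
\begin{align*}
 p(\Gamma)&=\inf\{p\ge1:\Var_p\Gamma<\infty\},\\
 r(h)&=\sup\Bigl\{r\ge1:\inf_{u\in\bar h+\Lc_1}\Var_ru>0\Bigr\},
\end{align*}
with $r(h)=1$ if the last set is empty.

\begin{corollary}[Dimension formula]\label{cor:dimension}
The homeomorphism $h$ is a welding of a curve with $p(\Gamma)<2$ if and only if $r(h)>2$, and then $1/p(\Gamma)+1/r(h)=1$. In particular, the upper Minkowski dimension of every quasicircle $\Gamma$ with welding $h$ satisfies
\[
 \frac1{\dimM\Gamma}+\frac1{r(h)}=1.
\]
\end{corollary}

The step that produces the geometry is taken from Liu \cite{Liu}. He applies a linear estimate to the step function whose values are the conjugate chord directions of an inscribed polygon. This bounds the length of the polygon before arclength is known to exist. We apply the same test before the curve is known to exist. The condition $\delta_p(h)>0$ gives a linear functional, its values on arcs are the chords of a path, and the test bounds the variation of that path. The path solves the linear equation $g=f\circ h$. When $p<2$ its image is nowhere dense, and a degree argument then shows that it is a Jordan curve.

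The other ingredients also have precedents. The duality between atoms and $p$-variation is that of the spaces $U^q$ and $V^p$; see \cite{HHK}. The use of annihilating measures and of the argument principle across a seam goes back to Wermer \cite{Wermer} and to \cite{BW}. For regular data, minimality of systems of powers was related to conformal welding by Lyubarskii \cite{Lyubarskii}. A proof of the quasisymmetric welding theorem by linear functional analysis is given in \cite{SS}.

Our second purpose is to turn the rectifiability criterion into a formula with no infimum. Write $h(e^{it})=e^{i\theta(t)}$ with $\theta$ continuous and increasing. Suppose that $h$ and $h^{-1}$ are absolutely continuous, and define the matrix $B=(b_{jk})_{j,k\ge0}$ by
\begin{equation}\label{eq:matrix}
 b_{jk}=\frac1{2\pi}\int_0^{2\pi}
 e^{i(j+\frac12)t+i(k+\frac12)\theta(t)}\sqrt{\theta'(t)}\,dt.
\end{equation}
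It is a contraction on $\ell^2$. Let $s_n(h)\ge0$ be the $(0,0)$ entry of $(B^*B)^n$.

\begin{theorem}[Length series]\label{thm:series}
The homeomorphism $h$ is a conformal welding of a rectifiable Jordan curve $\Gamma$ if and only if $h$ and $h^{-1}$ are absolutely continuous and $\sum_ns_n(h)<\infty$. In that case
\begin{equation}\label{eq:series}
 \boxed{\quad \length\Gamma=2\pi\capa\Gamma\sum_{n=0}^\infty s_n(h).\quad}
\end{equation}
\end{theorem}

The curve itself is given by \eqref{eq:psi} and \eqref{eq:reconstruction} below. The matrix $B$ is a block of the action of $h$ on half-order differentials. Such differentials were studied on Ahlfors-regular curves by Kristel, Schippers and Staubach \cite{KSS}, and the action of the welding on them by Martino and Wang \cite{MW}.

Section~\ref{sec:preliminaries} collects facts about variation and states the classical theorems that we quote. Section~\ref{sec:linear} studies the linear equation, and Section~\ref{sec:construction} constructs the curve and proves Theorems~\ref{thm:main} and \ref{thm:p}(a),(b). Section~\ref{sec:critical} contains the dimension formula and the counterexample for $p\ge2$. Section~\ref{sec:series} proves Theorem~\ref{thm:series}.

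The letter $C$ stands for a constant that may vary, and $X\lesssim Y$ means $X\le CY$. Fourier coefficients are denoted by $\widehat\gamma(n)$. The exponents $p$ and $q$ are always conjugate.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Variation and step functions}
The quantity $\Var_p$ is a seminorm and is nonincreasing in $p$. A function of finite $p$-variation is bounded, has one-sided limits everywhere, and has at most countably many discontinuities.

\begin{lemma}\label{lem:cover}
If $\gamma$ is continuous and $V=\Var_p\gamma<\infty$, then $\dimM\gamma(\T)\le p$. In particular, $\gamma(\T)$ is nowhere dense if $p<2$.
\end{lemma}

\begin{proof}
Go once around the path, marking the initial point and then each first point at distance $\varepsilon$ from the previous mark. There are at most $1+(V/\varepsilon)^p$ marks, and the closed disks of radius $\varepsilon$ about them cover $\gamma(\T)$.
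\end{proof}

Let $Y_q$ be the space of all functions with $\|u\|_{[q]}<\infty$. Atoms are bounded by $1$, so $\|u\|_\infty\le\|u\|_{[q]}$ and $Y_q$ is a normed space.

\begin{lemma}\label{lem:steps}
Let $1\le p<\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $s$ is a step function, then $\|s\|_{[q]}=N_q(s)$.
\item If $q<\infty$, then $\Var_qu\le2\|u\|_{[q]}$ for all $u$.
\item If $u$ is continuous and of bounded variation, then there are partitions $\Pc_n$ into $2^n$ arcs, with mesh tending to zero, such that
\[
 \|u-u_{\Pc_n}\|_{[q]}\le C_p(2\pi+\Var_1u)\,2^{-n/p}.
\]
In particular, $u\in Y_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\sum c_j\chi_{I_j}$ be an atom and $\Pc$ any partition. The points of $\Pc$ in each $I_j$ are consecutive. After merging the corresponding arcs, we see that $a_{\Pc}$ is an atom. Thus $N_q(s_{\Pc})\le N_q(s)$, with equality when $\Pc$ contains the jumps of $s$. This is (a).

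For the same reason, the nonzero increments of $a$ along $\Pc$ are differences of consecutive terms of a cyclic subsequence of $(c_j)$. Hence $\Var_qa\le2$. Since $u$ and $u_{\Pc}$ have the same increments along $\Pc$, we obtain (b).

For (c), the measure $|du|+|d\zeta|$ has no point masses and has total mass $M=2\pi+\Var_1u$. Take nested partitions $\Pc_n$ into $2^n$ arcs of equal measure. The function $u_{\Pc_{n+1}}-u_{\Pc_n}$ has $2^{n+1}$ steps of modulus at most $M2^{-n}$. Its norm is therefore at most
\[
 2^{(n+1)/q}M2^{-n}\le2M2^{-n/p}.
\]
For fixed $\Pc$, the number $N_q(v_{\Pc})$ depends continuously on finitely many values of $v$. So $\|\cdot\|_{[q]}$ is lower semicontinuous under pointwise convergence. Since $u_{\Pc_m}\to u$ pointwise, summing the geometric series proves (c).
\end{proof}

\subsection{Classical results}\label{sec:classical}
We quote the following theorems.
\begin{enumerate}[label=\textup{(C\arabic*)}]
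\item\label{C:lindelof} (Lindel\"of; see \cite[Chapter 4]{Pommerenke}.) If a bounded holomorphic function on $\D$ has limits along two paths ending at the same point of $\T$, then the limits are equal.
\item\label{C:stoilow} (Sto\"ilow, together with uniformization; see \cite{LP}.) A continuous open map $\widehat\C\to\widehat\C$ with totally disconnected fibers has the form $R\circ\Phi$, where $\Phi$ is a homeomorphism of $\widehat\C$ and $R$ is a nonconstant rational function.
\item\label{C:riesz} (F. and M. Riesz; see \cite[Chapter 6]{Pommerenke}.) If $\Gamma$ is rectifiable, then $g'\in H^1(\D)$, the boundary map is absolutely continuous with $dg=g'(\zeta)\,d\zeta$, and $E\subset\T$ is null exactly when $g(E)$ has zero length. The same holds for $f$ on $\Ds$.
\item\label{C:smirnov} (Smirnov; see \cite[Chapter 2]{Duren}.) A function in $H^s$, $s>0$, with bounded boundary values belongs to $H^\infty$.
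\item\label{C:young} (Young \cite{Young}.) If $u$ and $\gamma$ are continuous on $\T$, of finite $r$- and $p$-variation respectively, and $1/p+1/r>1$, then
\[
 \Bigl|\int_\T\gamma\,du\Bigr|\le C_{p,r}\Var_p\gamma\,\Var_ru.
\]
\item\label{C:uy} (Nguyen Xuan Uy \cite{Uy}.) If $K\subset\C$ is compact and has positive area, then some bounded Lipschitz function on $\C$ is holomorphic and nonconstant on $\C\setminus K$.
\end{enumerate}

\section{The linear welding equation}\label{sec:linear}

In this section we drop injectivity from \eqref{eq:welding}. A \emph{solution of order at most $N$} is a pair $(g,f)$ with the following properties: $g$ is continuous on $\overline\D$ and holomorphic in $\D$; $f$ is continuous on $1\le|z|<\infty$, holomorphic in $1<|z|<\infty$, and $O(|z|^N)$ at infinity; and
\[
 g=f\circ h\qquad\text{on }\T.
\]
Its \emph{trace} is $\gamma=g|_\T$. The solution is \emph{normalized} if $f(z)=z+O(1)$. By taking Poisson integrals, we see that a continuous function $\gamma$ is the trace of a solution of order at most $N$ exactly when
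\begin{equation}\label{eq:spectrum}
 \widehat\gamma(-n)=0\quad(n\ge1),
 \qquad
 \widehat{\gamma\circ h^{-1}}(m)=0\quad(m>N).
\end{equation}

\subsection{Moment identities}
For a bounded Borel function $\gamma$ and a continuous function $u$ of bounded variation, put
\[
 [u,\gamma]=-\int_\T\gamma\,du.
\]
The homeomorphism $h$ carries the measure $d(\bar h^m)$ to $d(\bar\zeta^m)$. Hence
\begin{equation}\label{eq:moments}
 [\zeta^n,\gamma]=-2\pi in\,\widehat\gamma(-n),
 \qquad
 [\bar h^m,\gamma]=2\pi im\,\widehat{\gamma\circ h^{-1}}(m).
\end{equation}
Suppose that $\gamma$ has only countably many discontinuities. Summation by parts gives
\begin{equation}\label{eq:riemann}
\begin{split}
 \sum_ju(\zeta_j)\bigl(\gamma(\zeta_{j+1})-\gamma(\zeta_j)\bigr)
 &=-\sum_j\gamma(\zeta_{j+1})\bigl(u(\zeta_{j+1})-u(\zeta_j)\bigr)\\
 &\longrightarrow[u,\gamma]
\end{split}
\end{equation}
as the mesh tends to zero. The limit follows from dominated convergence, because $du$ has no point masses.

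\begin{proposition}\label{prop:necessity}
Let $1\le p<\infty$. If $\gamma$ is the trace of a normalized solution and $\Var_p\gamma<\infty$, then
\[
 \delta_p(h)\Var_p\gamma\ge2\pi.
\]
\end{proposition}

\begin{proof}
The formula
\[
 \sum_jc_j\chi_{I_j}\longmapsto\sum_jc_j\bigl(\gamma(\zeta_{j+1})-\gamma(\zeta_j)\bigr)
\]
is unchanged by refinement, so it defines a linear functional on step functions. By H\"older's inequality it is bounded by $\Var_p\gamma$ on atoms. Applying it to $u_{\Pc}$ and using \eqref{eq:riemann}, we get
\[
 |[u,\gamma]|\le\|u\|_{[q]}\Var_p\gamma.
\]
For $u\in\bar h+\Lc_1$, the identities \eqref{eq:spectrum} and \eqref{eq:moments} give $[u,\gamma]=2\pi i$.
\end{proof}

\subsection{A factorization theorem}

\begin{theorem}\label{thm:factorization}
Let $(g,f)$ be a solution of order at most $N$. Suppose that its trace $\gamma$ is nonconstant and that $\gamma(\T)$ is nowhere dense. Then $h=f_0^{-1}\circ g_0$ is a welding of a Jordan curve, and
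\[
 g=P\circ g_0,\qquad f=P\circ f_0
\]
for a polynomial $P$ with $1\le\deg P\le N$.
\end{theorem}

\begin{proof}
Extend $h$ to an orientation-preserving homeomorphism of $\overline{\Ds}$ by $H(r\zeta)=rh(\zeta)$. Define a continuous map $F:\widehat\C\to\widehat\C$ by $F=g$ on $\overline\D$ and $F=f\circ H$ on $\overline{\Ds}$. Both $f$ and $g$ are nonconstant. Therefore, off $\T$, the map $F$ is open and discrete and has positive local degree.

We first show that the fibers are totally disconnected. A point of a fiber that is not on $\T$ is isolated in the fiber. A connected subset with more than one point would therefore contain an arc of $\T$. Then $g$ would be constant on that arc, and hence constant by reflection.

Next we show that $F$ is open at each $x\in\T$. The fiber through $x$ is compact and totally disconnected. So $x$ has arbitrarily small open neighborhoods $D$ whose boundaries miss it. Let $V$ be a disk centered at $F(x)$ and disjoint from $F(\partial D)$. The Brouwer degree $\deg(F,D,w)$ is constant for $w\in V$. The set $V\cap g(D\cap\D)$ is open and nonempty, so it contains a point $w\notin\gamma(\T)$. The preimages of this $w$ in $\overline D$ form a nonempty finite subset of $D\setminus\T$, and each has positive local degree. Thus the degree is positive throughout $V$, and $V\subset F(D)$.

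By \ref{C:stoilow}, $F=P\circ\Phi$ with $P$ rational and nonconstant and $\Phi$ a homeomorphism. We may assume $\Phi(\infty)=\infty$. Since $F$ is finite on $\C$, the function $P$ is a polynomial. Put
\[
 g_0=\Phi|_{\overline\D},\qquad f_0=\Phi\circ H^{-1}.
\]
Apart from finitely many points, these maps are locally the compositions of $g$ and $f$ with branches of $P^{-1}$. By continuity they are holomorphic at the remaining points as well. So they are conformal maps onto the two sides of $\Phi(\T)$, and $g_0=f_0\circ h$ on $\T$. Finally, $f_0$ has a simple pole at infinity, which gives $\deg P\le N$.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $1\le p<2$. A normalized solution whose trace has finite $p$-variation is a pair of conformal maps onto the two sides of a Jordan curve of capacity $1$. Two such solutions differ by a constant.
\end{corollary}

\begin{proof}
The trace is nonconstant, since $\widehat{\gamma\circ h^{-1}}(1)=1$. Lemma~\ref{lem:cover} and Theorem~\ref{thm:factorization} with $N=1$ give the first statement. The difference of two such solutions has order at most $0$, and its trace has finite $p$-variation. If this trace were nonconstant, the theorem would give $1\le\deg P\le0$.
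\end{proof}

\section{Finite jump data and construction of the curve}\label{sec:construction}

\subsection{From a functional to a path}
The next proposition is where the polygonal test of \cite{Liu} is used.

\begin{proposition}\label{prop:path}
Let $1\le p<\infty$, and let $\Lambda$ be a bounded linear functional on $Y_q$ that vanishes on $\Lc_N$. Then there is a solution of order at most $N$ whose trace $\gamma$ satisfies $\Var_p\gamma\le\|\Lambda\|$ and
\begin{equation}\label{eq:representation}
 \Lambda u=[u,\gamma]
\end{equation}
for every continuous $u$ of bounded variation.
\end{proposition}

\begin{proof}
\emph{Step 1: the polygonal estimate.}
Put $\gamma(1)=0$ and $\gamma(\zeta)=\Lambda\chi_{[1,\zeta)}$ for $\zeta\ne1$. Since $\Lambda1=0$, every partition satisfies
\[
 \Lambda\chi_{I_j}=\gamma(\zeta_{j+1})-\gamma(\zeta_j)=:\Delta_j.
\]
Let $\tau_j=\Delta_j/|\Delta_j|$ when $\Delta_j\neq0$, and consider
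\[
 s=\sum_{\Delta_j\ne0}\overline{\tau_j}\,|\Delta_j|^{p-1}\chi_{I_j}.
\]
By Lemma~\ref{lem:steps}(a),
\[
 \sum_j|\Delta_j|^p=\Lambda s\le\|\Lambda\|\Bigl(\sum_j|\Delta_j|^p\Bigr)^{1/q},
\]
where the last factor is read as $1$ if $p=1$. Hence $\Var_p\gamma\le\|\Lambda\|$.

\emph{Step 2: the moments.}
The function $\gamma$ is now known to be bounded, with one-sided limits and countably many discontinuities. Let $u$ be continuous and of bounded variation, and take $\Pc_n$ from Lemma~\ref{lem:steps}(c). Then $\Lambda u_{\Pc_n}\to\Lambda u$, and $\Lambda u_{\Pc_n}$ is the sum in \eqref{eq:riemann}. This proves \eqref{eq:representation}. Since $\Lambda$ vanishes on $\Lc_N$, the identities \eqref{eq:moments} give \eqref{eq:spectrum}.

\emph{Step 3: continuity.}
By \eqref{eq:spectrum}, the Poisson integral of $\gamma$ is bounded and holomorphic. If the one-sided limits of $\gamma$ at some point differed, the Poisson integral would have different limits along different segments ending there. This contradicts \ref{C:lindelof}. Thus
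\[
 \widetilde\gamma(\zeta)=\lim_{\xi\to\zeta,\ \xi\ne\zeta}\gamma(\xi)
\]
exists everywhere. It is continuous, equals $\gamma$ off a countable set, and satisfies $\Var_p\widetilde\gamma\le\Var_p\gamma$. The functions $\widetilde\gamma\circ h^{-1}$ and $\gamma\circ h^{-1}$ also agree off a countable set. So \eqref{eq:spectrum} and \eqref{eq:representation} hold for $\widetilde\gamma$, which is the required trace.
\end{proof}

\subsection{The two characterizations}

\begin{proof}[Proof of Theorem~\ref{thm:p}\textup{(a)} and \textup{(b)}]
Composing $f$ and $g$ with $w\mapsto aw+b$ changes neither $h$ nor the ratio $\Var_p\Gamma/\capa\Gamma$. We may therefore work with normalized pairs. Part (b) is then Corollary~\ref{cor:linear}, applied with the larger of the two exponents.

If $h$ is a welding of a normalized curve of finite $p$-variation, Proposition~\ref{prop:necessity} gives
\begin{equation}\label{eq:lower}
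 \delta_p(h)\Var_p\Gamma\ge2\pi.
\end{equation}
Conversely, suppose $\delta_p(h)>0$. The Hahn--Banach theorem gives a functional $\Lambda$ on $Y_q$ with
\[
 \Lambda|_{\Lc_1}=0,\qquad \Lambda\bar h=2\pi i,\qquad \|\Lambda\|=2\pi/\delta_p(h).
\]
The solution given by Proposition~\ref{prop:path} is normalized, by \eqref{eq:moments} and \eqref{eq:representation}. By Corollary~\ref{cor:linear}, its trace parametrizes a Jordan curve $\Gamma$ of capacity $1$ with welding $h$. Moreover $\Var_p\Gamma\le2\pi/\delta_p(h)$, and \eqref{eq:lower} gives equality. By (b), the formula holds for every curve in the class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence of (i) and (ii) and formula \eqref{eq:length} are the case $p=1$ just proved. Clearly (iii) implies (ii).

Assume (i). For each member of \eqref{eq:system} we find a finite measure that annihilates all the other members but not this one. If $R$ is rational with no pole on $\Gamma$, then $d(R\circ g)$ is a finite measure on $\T$, and
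\[
 \int_\T u\,d(R\circ g)=[u,R\circ g],\qquad u\in\Lc_0.
\]
For $\bar h^m$, take the Faber polynomial $R$, for which $R(f(z))=z^m+O(1)$ at infinity. For $\zeta^n$, $n\ge1$, take a polynomial $R$ in $1/(w-g(0))$ with $R(g(z))=z^{-n}+O(1)$ at $0$. In both cases \eqref{eq:moments} shows that the measure has the required property.

For the constant function take $dg/(g-g(0))$. By \ref{C:riesz},
\[
 \frac{zg'(z)}{g(z)-g(0)}\in H^1(\D),
 \qquad
 \frac{zf'(z)}{f(z)-g(0)}\in H^1(\Ds),
\]
and the first function equals $1$ at $0$. So the measure has integral $2\pi i$ and annihilates $\zeta^n$ and $\bar h^m$ for all $n,m\ge1$.
\end{proof}

\subsection{Limits and finite defect}
The criterion gives an existence theorem for limits that requires no equicontinuity of the conformal maps.

\begin{corollary}\label{cor:limits}
Let $1\le p<2$, and let $h_k$ be weldings of curves with $\Var_p\Gamma_k\le M\capa\Gamma_k$. If $h_k$ converges uniformly to a homeomorphism $h$, then $h$ is a welding of a curve satisfying the same inequality.
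\end{corollary}

\begin{proof}
Let $u\in\bar h+\Lc_1$, and let $u_k$ be the same linear combination formed with $h_k$. The differences $v_k=u-u_k$ have uniformly bounded variation and tend to zero uniformly. Lemma~\ref{lem:steps}(c) gives
\[
 \|v_k\|_{[q]}\le2^{n/q}\|v_k\|_\infty+C2^{-n/p}
\]
for every $n$, so $\|v_k\|_{[q]}\to0$. Since $\|u_k\|_{[q]}\ge2\pi/M$, we obtain $\delta_p(h)\ge2\pi/M$.
\end{proof}

For chord-arc curves, a finite-dimensional defect in the operator criterion makes no difference \cite{Liu}. Here it does, and its effect can be described exactly.

\begin{proposition}\label{prop:defect}
The space $\Lc_N$ fails to be dense in $C(\T)$ if and only if $h=f^{-1}\circ g$ is a welding of a curve $\Gamma$ such that $P\circ g$ has bounded variation on $\T$ for some polynomial $P$ with $1\le\deg P\le N$. Such a curve is locally rectifiable outside at most $N-1$ points.
\end{proposition}

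\begin{proof}
Take a nonzero functional on $C(\T)$ that annihilates $\Lc_N$, and extend it to $Y_\infty$. The trace given by Proposition~\ref{prop:path} has bounded variation. It is nonconstant by \eqref{eq:representation}, since smooth functions are dense in $C(\T)$. Now apply Lemma~\ref{lem:cover} and Theorem~\ref{thm:factorization}. Conversely, $d(P\circ g)$ is a nonzero measure that annihilates $\Lc_N$, by \eqref{eq:moments}. The last statement holds because $P$ is locally bi-Lipschitz away from the zeros of $P'$.
\end{proof}

\section{The critical exponent}\label{sec:critical}

\subsection{The dimension formula}

\begin{proof}[Proof of Corollary~\ref{cor:dimension}]
Write $\varepsilon_r=\inf\{\Var_ru:u\in\bar h+\Lc_1\}$; it is nonincreasing in $r$. Suppose $2<q<r(h)$. Lemma~\ref{lem:steps}(b) gives $\delta_p(h)\ge\varepsilon_q/2>0$. So $h$ is a welding of a curve $\Gamma$ of finite $p$-variation, and by Theorem~\ref{thm:p}(b) this curve does not depend on $q$. Therefore
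\[
 1/p(\Gamma)+1/r(h)\ge1.
\]
Conversely, let $\gamma$ be the normalized trace of a curve with $p(\Gamma)<p<2$. Since $[u,\gamma]=2\pi i$ on $\bar h+\Lc_1$, inequality \ref{C:young} gives $\varepsilon_r>0$ whenever $1/p+1/r>1$. This proves $r(h)>2$ and the opposite inequality.

It remains to check that $p(\Gamma)=\dimM\Gamma<2$ for a quasicircle. The dimension is less than $2$ because quasicircles are porous, and it is at most $p(\Gamma)$ by Lemma~\ref{lem:cover}.

By bounded turning, there is $K$ such that any $z,z'\in\Gamma$ bound an arc of diameter at most $K|z-z'|$. Let $z_0,\ldots,z_n=z_0$ be cyclically ordered points of $\Gamma$. Suppose that $i\ne j$ and that $|z_{i+1}-z_i|$ and $|z_{j+1}-z_j|$ both exceed $\varepsilon$. Then both arcs between $z_i$ and $z_j$ have diameter greater than $\varepsilon$, so $|z_i-z_j|>\varepsilon/K$. For $s>\dimM\Gamma$, the number of chords longer than $\varepsilon$ is therefore at most $C\varepsilon^{-s}$, with $C$ independent of the points. Summing over dyadic values of $\varepsilon$ gives $\Var_p\Gamma<\infty$ for all $p>s$.
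\end{proof}

\subsection{Failure of the criterion for \texorpdfstring{$p\ge2$}{p>=2}}
We need a standard arc of Osgood type, and include the estimate of its variation.

\begin{lemma}\label{lem:osgood}
The unit square contains a Jordan arc $J$ from $0$ to $1$ with positive area and finite $2$-variation.
\end{lemma}

\begin{proof}
Put $\ell_k=2^{-k-1}(1+2^{-k})$, so that $\ell_0=1$ and $\ell_k-2\ell_{k+1}=4^{-k-1}$. Start with the unit square, with entrance $0$ and exit $1$. In each square of generation $k$, keep the four corner squares of side $\ell_{k+1}$ and order them as in Hilbert's curve. To be precise, use coordinates in which the parent is the unit square with entrance $0$ and exit $1$, and put $\lambda=\ell_{k+1}/\ell_k$ and $\mu=1-\lambda$. The entrances and exits of the four children are
\[
 (0,i\lambda),\quad(i\mu,\lambda+i\mu),\quad(\mu+i\mu,1+i\mu),\quad(1+i\lambda,1).
\]
Join each of the first three exits to the next entrance by a segment, called a link of generation $k$. Its actual length is $4^{-k-1}$. The links and the limiting Cantor set form a Jordan arc $J$. The part of $J$ in a square of generation $k$ has area $4^{-k-1}$.

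Let $m$ be area on $J$, plus $2^{-k}$ times length on each link of generation $k$. This measure is finite and has no point masses. A piece of a link of length $L$ has measure at least $L^2$.

Let $E$ be a proper subarc of $J$. If $E$ does not contain the whole part of $J$ in any square of generation $k$, then it lies in two such squares and the link between them. In that case
\[
 \diam E\lesssim2^{-k}+m(E)^{1/2}.
\]
Either this applies for every $k$, or there is a last $k$ for which it applies, and then $m(E)\ge4^{-k-2}$. In both cases $(\diam E)^2\lesssim m(E)$. Summing over the arcs of a partition proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}\textup{(c)}]
Let $G$ be the function given by \ref{C:uy} for the arc $J$. The complement of $J$ is connected, so there is a point $a$ in the lower half-plane with $G'(a)\ne0$. For a large integer $k_0$, the arc
\[
 S(x)=a+x+ix^{1/p}\sin(\pi/x),\qquad0<x\le1/k_0,\qquad S(0)=a,
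\]
lies in a small disk about $a$ in the lower half-plane. The values at $x=1/k$ and $x=1/(k+\frac12)$ show that $S$ has infinite $p$-variation in every neighborhood of $0$. Join $J$ and $S$ by two polygonal arcs to form a Jordan curve $\Gamma$, and let $h=f^{-1}\circ g$ be a welding of $\Gamma$.

Suppose that $h=f_1^{-1}\circ g_1$ is a welding of a curve $\Gamma_1$. The maps $g_1\circ g^{-1}$ and $f_1\circ f^{-1}$ fit together to a homeomorphism of $\C$ that is holomorphic off $\Gamma$. Near $a$, the set $\Gamma\setminus\{a\}$ is locally smooth. By Morera's theorem and removability of a point, the homeomorphism is conformal near $a$, and hence bi-Lipschitz there. Thus $\Var_p\Gamma_1=\infty$.

We now show that $\delta_p(h)>0$. Put
\[
 \Psi(w)=w-G(w)/G'(a).
\]
This function is Lipschitz. Since $p\ge2$, it has finite $p$-variation along $J$ and along the polygonal arcs. Near $a$ we have $|\Psi'(w)|\lesssim|w-a|$. For $1/(k+1)\le x\le1/k$, the arc $S$ has length $O(k^{-1/p})$ and lies within $O(k^{-1/p})$ of $a$. Hence the function
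\[
 v(x)=\Psi(S(x))-\Psi(a+x)
\]
has total variation $V_k\lesssim k^{-2/p}$ on this interval. It vanishes at $0$ and at each $1/k$. Splitting increments at these zeros gives
\[
 (\Var_pv)^p\lesssim\sum_kV_k^p\lesssim\sum_kk^{-2}<\infty.
\]
The function $x\mapsto\Psi(a+x)$ is Lipschitz, so $\Psi$ has finite $p$-variation along all of $\Gamma$.

Finally, $\Psi$ is holomorphic off $\Gamma$ and $\Psi(w)=w+O(1)$. A constant multiple of $(\Psi\circ g,\Psi\circ f)$ is therefore a normalized solution. Proposition~\ref{prop:necessity} gives $\delta_p(h)>0$.
\end{proof}

\section{The half-order composition operator and the length series}\label{sec:series}

By \ref{C:riesz}, a welding of a rectifiable curve and its inverse preserve null sets, so both are absolutely continuous. We assume this of $h$ for the rest of the paper.

Let $\Hc$ be the Hilbert space of functions on $\R$ with $u(t+2\pi)=-u(t)$ and
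\[
 \|u\|^2=\frac1{2\pi}\int_0^{2\pi}|u|^2\,dt<\infty.
\]
The functions $e_k(t)=e^{i(k+1/2)t}$, $k\in\mathbb Z$, form an orthonormal basis. Let $\Hc_+$ and $\Hc_-$ be the closed spans of those with $k\ge0$ and $k<0$, and let $P_\pm$ be the orthogonal projections. The operator
\[
 Wu=(u\circ\theta)\sqrt{\theta'}
\]
is unitary. Put
\[
 A=P_+W\big|_{\Hc_+},\qquad B=P_-W\big|_{\Hc_+}.
\]
Then $A^*A+B^*B=I$, and $\langle Be_k,e_{-j-1}\rangle$ is the number $b_{jk}$ in \eqref{eq:matrix}. Thus $s_n(h)=\langle(B^*B)^ne_0,e_0\rangle$.

\subsection{From the series to the curve}

\begin{lemma}\label{lem:neumann}
The equation $A^*\psi=e_0$ has a solution in $\Hc_+$ if and only if $\sigma=\sum_ns_n(h)$ is finite. In that case
\begin{equation}\label{eq:psi}
 \psi=\sum_{n=0}^\infty A(B^*B)^ne_0
\end{equation}
converges in $\Hc_+$, is a solution, and satisfies $\|\psi\|^2=\sigma$.
\end{lemma}

\begin{proof}
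Let $\nu$ be the spectral measure of $A^*A$ for the vector $e_0$; it is carried by $[0,1]$. Put
\[
 Q_N(x)=\sum_{n<N}(1-x)^n,\qquad \psi_N=AQ_N(A^*A)e_0.
\]
The $N$th partial sum of $\sigma$ is $\sigma_N=\int Q_N\,d\nu$. Since $0\le xQ_N\le1$,
\[
 \|\psi_N\|^2=\int xQ_N^2\,d\nu\le\sigma_N.
\]
If $A^*\psi=e_0$, then $\sigma_N=\langle\psi_N,\psi\rangle\le\sigma_N^{1/2}\|\psi\|$, so $\sigma<\infty$.

Conversely, if $\sigma<\infty$, then $\nu(\{0\})=0$ and $\sigma=\int x^{-1}\,d\nu$. Hence $x^{1/2}Q_N\to x^{-1/2}$ in $L^2(\nu)$. It follows that $\psi_N$ converges to a vector $\psi$ with $\|\psi\|^2=\sigma$. Also
\[
 A^*\psi_N=e_0-(I-A^*A)^Ne_0\longrightarrow e_0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:square}
If $\psi\in\Hc_+$ and $A^*\psi=e_0$, then
\begin{equation}\label{eq:reconstruction}
 \gamma(e^{it})=i\int_0^t\psi(x)^2\,dx
\end{equation}
parametrizes a Jordan curve with welding $h$, capacity $1$ and length $2\pi\|\psi\|^2$.
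\end{proposition}

\begin{proof}
Put $\varphi=W^*\psi$. The equation says that $\varphi\in e_0+\Hc_-$. The functions $\psi^2$ and $\varphi^2$ are $2\pi$-periodic and integrable. The first has only positive frequencies. The second has only frequencies at most $1$, and its coefficient of $e^{it}$ is $1$. Since $\psi^2=(\varphi^2\circ\theta)\theta'$, they have the same mean, which is zero. Thus $\gamma$ is well defined on $\T$, and
\[
 \gamma\circ h^{-1}(e^{is})=i\int_{\theta(0)}^s\varphi(x)^2\,dx.
\]
By \eqref{eq:spectrum}, $\gamma$ is the trace of a normalized solution. Its total variation is $2\pi\|\psi\|^2$, and Corollary~\ref{cor:linear} applies.
\end{proof}

\subsection{From the curve to the series}
Now let $\Gamma$ be rectifiable, with $f(z)=z+O(1)$. We take square roots in the derivative of $g=f\circ h$. The point to be checked is that the resulting sign is the same almost everywhere.

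Consider the quotient $(g(z)-g(w))/(z-w)$, with value $g'(z)$ when $z=w\in\D$. It is continuous and zero-free on the star-shaped set
\[
 (\overline\D\times\overline\D)\setminus\{(\zeta,\zeta):\zeta\in\T\}.
\]
Let $K_g$ be a continuous square root of it, and write $\sqrt{g'(z)}=K_g(z,z)$. The quotient for $f$ has the same properties in the coordinates $1/z$ and $1/w$, and equals $1$ if $z$ or $w$ is infinite. Define $K_f$ and $\sqrt{f'}$ in the same way, with $K_f(\infty,\infty)=1$. By \ref{C:riesz}, $\sqrt{g'}\in H^2(\D)$ and $\sqrt{f'}\in H^2(\Ds)$.

\begin{lemma}\label{lem:branch}
For almost every $\zeta\in\T$, the value $K_g(\zeta,\xi)$ tends to the radial limit of $\sqrt{g'}$ at $\zeta$ as $\xi\to\zeta$ along $\T$. The same holds for $f$.
\end{lemma}

\begin{proof}
At almost every $\zeta$, the map $g|_\T$ is differentiable and $g'$ has a finite radial limit $b\ne0$. Fix such a point. The function
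\[
 k(z)=\frac{g(z)-g(\zeta)}{z-\zeta}
\]
lies in $H^{1/2}(\D)$, and its boundary values extend continuously to $\T$. By \ref{C:smirnov} it is the Poisson integral of these values, so it is continuous on $\overline\D$. Since $k(r\zeta)$ is the mean of $g'$ over $[r\zeta,\zeta]$, we have $k(\zeta)=b$. Hence the square root $K_g(\zeta,z)$ of $k(z)$ has a limit as $z\to\zeta$ in $\overline\D$.

To identify the limit, consider the connected set of pairs $(r\zeta,\rho\zeta)$ with $r_0\le r\le1$ and $r_0\le\rho<1$. There $K_g^2$ is a mean of $g'$ along the radius, so it is uniformly close to $b$ when $r_0$ is close to $1$. Thus $K_g$ stays close to a single square root of $b$. Comparing $r=1$ with $r=\rho$ proves the claim. For $f$, use the same argument in $\Ds$.
\end{proof}

\begin{proposition}\label{prop:root}
If $h$ is a welding of a rectifiable curve, then $A^*\psi=e_0$ has a solution in $\Hc_+$.
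\end{proposition}

\begin{proof}
Put
\[
 \psi(t)=e^{it/2}\sqrt{g'(e^{it})},
 \qquad
 \varphi(t)=e^{it/2}\sqrt{f'(e^{it})}.
\]
Then $\psi\in\Hc_+$ and $\varphi\in e_0+\Hc_-$. On the connected strip $t<s<t+2\pi$, consider
\begin{align*}
 X(s,t)&=e^{i(s+t)/4}K_g(e^{it},e^{is})\sqrt{\sin\tfrac{s-t}2},\\
 Y(s,t)&=e^{i(\theta(s)+\theta(t))/4}K_f(e^{i\theta(t)},e^{i\theta(s)})
 \sqrt{\sin\tfrac{\theta(s)-\theta(t)}2}.
\end{align*}
Both functions are continuous and zero-free, and both have square
\[
 \frac{g(e^{is})-g(e^{it})}{2i}.
\]
So $X=Y$ throughout the strip or $X=-Y$ throughout. Changing the sign of $K_g$ if necessary, we may assume $X=Y$.

Divide by $\sqrt{\sin((s-t)/2)}$ and let $s\downarrow t$. Since $h^{-1}$ preserves null sets, Lemma~\ref{lem:branch} applies on both sides for almost every $t$. It gives $\psi=W\varphi$. Hence $A^*\psi=P_+W^*\psi=P_+\varphi=e_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
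If $h$ is a welding of a rectifiable curve, then $h$ and $h^{-1}$ are absolutely continuous, and the series converges by Proposition~\ref{prop:root} and Lemma~\ref{lem:neumann}.

Conversely, suppose that $h$ and $h^{-1}$ are absolutely continuous and that the series converges. Lemma~\ref{lem:neumann} and Proposition~\ref{prop:square} give a Jordan curve with welding $h$, capacity $1$ and length $2\pi\sum_ns_n(h)$. By Theorem~\ref{thm:p}(b), every rectifiable curve with welding $h$ is the image of this one under a map $w\mapsto aw+b$. This proves \eqref{eq:series}.
\end{proof}

\end{document}
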